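# $(m+1)^{1+1/m}/m$ is the slackness that commitment needs in online weighted throughput maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs with sizes, weights and deadlines are released over time, and we schedule them preemptively on $m$ identical machines to maximize the weight completed on time. We require *commitment upon admission*: every job that is started must meet its deadline. A bounded competitive ratio is then possible only if each time window exceeds the job's size by a large enough factor $s$. Algorithms were known for $s>4$. Truthful mechanisms with commitments were known for $s>12$ on one machine and for $s>139.872$ on several.

We determine the exact requirement for every $m$. A deterministic algorithm with bounded competitive ratio exists if and only if $s>s_m:=(m+1)^{1+1/m}/m$, and in that case there is even a truthful one. Since $s_m=1+(1+o(1))\frac{\ln m}{m}$, any fixed $s>1$ suffices on sufficiently many machines. For fixed $m$ and $s=(1+\delta)s_m$, our ratio is $O(1/\delta)$, which is optimal up to a factor $O(\log\frac1\delta)$.

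Without commitment, our mechanism is truthful and $O(1/\varepsilon)$-competitive for $s=1+\varepsilon$. This improves the previous bound of $O(1/\varepsilon^3)$ and is optimal on a single machine.

## 1 Introduction

We study online scheduling on $m$ identical machines. Job $j$ becomes known at its *release date* $r_j$, together with its *size* $p_j>0$, *weight* $w_j>0$ and *deadline* $d_j$. It *completes* if it is processed for $p_j$ time units in $[r_j,d_j)$. Preemption and migration are allowed. At any time, a machine processes at most one job and a job uses at most one machine.

An online algorithm is *$R$-competitive* if it always completes weight at least $\mathrm{OPT}/R$, where $\mathrm{OPT}$ is the largest weight that can be completed offline. An instance has *slackness* $s>1$ if $d_j-r_j\ge s\,p_j$ for all $j$. The algorithm knows $s$. All algorithms in this paper are deterministic.

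A provider of computing time faces two further requirements. The first is that customers need guarantees. Under *commitment upon admission*, also called *no early processing*, the algorithm may process a job only after it has irrevocably promised to complete it.

The second is that customers may lie. As in [1, 8], the owner of job $j$ may report any weight, a later release date, an earlier deadline and a larger size. Her utility is $w_j$ if the job completes, minus the price she is charged. A *mechanism* is an algorithm together with prices. It is *truthful* if reporting the true parameters always maximizes the utility. It is *$\beta$-responsive* if, by time $d_j-\beta p_j$, it has either rejected $j$ or committed to $j$ and named the price.

Azar et al. [1] showed that commitment and truthfulness are attainable if the slackness is large, and they asked whether large slackness is inherent. For commitment upon admission, we answer this question exactly, for every number of machines.

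### Related work

Without slackness, weighted throughput admits no bounded competitive ratio, even with randomization [3, 4]. For $s=1+\varepsilon$ and without commitment, Lucier et al. [9] obtain the ratio $O(1/\varepsilon^2)$. Eberle [6] improves this to $O(1/\varepsilon)$, also on unrelated machines, by using two density thresholds for preemption instead of one. This matches the single-machine lower bound of Chen et al. [5].

Truthful online scheduling was studied by Porter [10] and by Hajiaghayi et al. [8], who characterize truthfulness by monotonicity. The best ratio we know of for a truthful mechanism with slackness $1+\varepsilon$ is the $O(1/\varepsilon^3)$ of Azar et al. [1].

Commitment at the release date rules out bounded ratios [5, 9]. For commitment upon admission, Azar et al. [1] give an algorithm for $s>4$, with ratio $O(1/(s-4)^2)$ as $s\to4$. It is not fully truthful. They also show that no bounded ratio is possible if $m<4$ and $s<4/m$. Their fully truthful, responsive mechanism needs $s>12$ on one machine and $s>139.872$ on several. Chen et al. [5] prove further impossibility results for weighted jobs on one machine.

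Positive results for commitment with small slackness have been confined to special weights, namely unit weights [5, 7] and weights equal to sizes (see, e.g., [11]).

### Our results

Elementary calculus shows that
$$
s_m:=\frac{(m+1)^{1+1/m}}{m}\qquad\text{satisfies}\qquad \frac1{s_m}=\max_{0\le q\le1}q(1-q^m), \tag{1}
$$
with the maximum attained at $q^m=\frac1{m+1}$. In particular, $s_m$ decreases from $s_1=4$ to $1$. Our main result is that commitment and truthfulness are possible for every larger slackness.

**Theorem 1.** *Let $s>s_m$ and $\delta=\min\{1,\,s/s_m-1\}$. There is a truthful, $\max\{1,s/3\}$-responsive mechanism with commitment upon admission whose competitive ratio is*
$$O\Big(\frac1\delta\cdot\min\Big\{m,\ \frac1\delta\log\frac2\delta\Big\}\Big).$$

The hidden constant is absolute, so for fixed $\delta$ the ratio is bounded independently of $m$. We have not optimized the constant, and for large $s$ the constants in [1] are better. The next theorem shows that the slackness requirement cannot be lowered, even if truthfulness and responsiveness are given up.

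**Theorem 2.** *Fix $m$. For $s\le s_m$, no algorithm with commitment upon admission has a bounded competitive ratio. For $s=(1+\delta)s_m$ and $\delta\to0$, every such algorithm has ratio $\Omega\big(\frac{1}{\delta\log(1/\delta)}\big)$.*

The table compares the resulting threshold with the bounds in [1].

| $m$ | impossible [1] | algorithm [1] | truthful [1] | exact threshold |
|---|---|---|---|---|
| $1$ | $s<4$ | $s>4$ | $s>12$ | $4$ |
| $2$ | $s<2$ | $s>4$ | $s>139.872$ | $2.598\ldots$ |
| $3$ | $s<4/3$ | $s>4$ | $s>139.872$ | $2.116\ldots$ |
| $\to\infty$ | none | $s>4$ | $s>139.872$ | $1+(1+o(1))\frac{\ln m}m$ |

With other parameters, the same construction handles the model without commitment.

**Theorem 3.** *For $s=1+\varepsilon$ with $0<\varepsilon\le1$, there is a truthful $O(1/\varepsilon)$-competitive mechanism without commitment on any number of identical machines.*

On one machine this is optimal even among non-truthful algorithms [5].

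### Two obstacles

The first example shows where $s_m$ comes from. It uses a common deadline and escalating weights, in the manner of the impossibility results in [1, 5].

**Example 4.** All jobs have deadline $1$ and slackness exactly $s$. The first job is released at time $0$. Whenever the algorithm commits to a job, a much heavier job is released, so the algorithm has to commit to all of them. Suppose that it commits to the $i$th job at time $1-q^i$. Then the $i$th job has size $q^{i-1}/s$, and the total size is $\frac1{s(1-q)}$. Before the $i$th commitment, fewer than $i$ machines can be busy, so the total capacity is at most $q+\dots+q^m$. Hence $1/s\le q(1-q^m)$, which means $s\ge s_m$.

The second example shows that the algorithm of [6] can be manipulated.

**Example 5.** On one machine, let $(r_1,p_1,w_1,d_1)=(0,1,1,4)$ and $(r_2,p_2,w_2,d_2)=(\frac12,1,4,\frac52)$. The algorithm of [6] starts job 1, interrupts it for job 2 and discards it. If job 1 reports release date $2$, it completes.

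Our mechanism rests on the main idea of [6]: a short job should need a much higher density (weight per size) to preempt another job, whereas a long job should preempt at comparable density. In [6] this is a rule for comparing pairs of jobs. For truthfulness we want a *total order*, so that no job can influence the jobs above it. Azar et al. [1] obtain such independence from density classes.

We combine the two ideas by ordering jobs first by a coarse density class and then, within a class, by size, with longer jobs first. This order would reward overstating the size. We therefore rank each job by the largest size that it could claim without leaving its class or outgrowing its window.

As in [1], we commit to a job once it has succeeded in a simulation. Our simulation uses a single fast machine with sliding trial windows. To transfer the result to $m$ real machines, we cut each job into $m$ geometrically decreasing pieces. This step loses nothing against Example 4.

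## 2 The padded two-threshold auction

The auction has a number $g$ of *slots*, a *speed* $L>0$, and two parameters $\theta\in(0,1]$ and $\eta\in(0,\frac13]$. We require
$$
s\,\theta L\ge(1+\eta)^2 \tag{2}
$$
and set $\kappa=(1+\eta)/\theta$ and $K=1+20/\eta$. For a job $j$, define its *demand*, *last entry time* and *expiry time* as
$$
\tau_j=p_j/L,\qquad z_j=d_j-\kappa\tau_j,\qquad e_j=z_j+(1+\eta)\tau_j .
$$
For $b\le z_j$, the *trial window* of $j$ starting at $b$ is $I_j(b)=[\,b,\ b+\theta(d_j-b)\,]$.

The *class* of $j$ is $\ell_j=\lfloor\log_K(w_j/\tau_j)\rfloor$. Its *padded size* $\sigma_j(t)$ at time $t\le z_j$ is the largest number $2^i$, $i\in\mathbb Z$, that does not exceed
$$
\min\big\{\,w_j/K^{\ell_j},\ (d_j-t)/\kappa\,\big\}.
$$
Its *key* at time $t$ is $\lambda_j(t)=(\ell_j,\ \sigma_j(t),\ -t,\ -j)$, where the index $j$ is fixed and not part of the report. Keys are compared lexicographically. Note that $\lambda_j(t)$ strictly decreases in $t$.

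A job may *enter* the auction once, at a time $a_j\in[r_j,z_j]$. At that time its key and its padded size $\sigma_j:=\sigma_j(a_j)$ are frozen. It is then *active* until it wins or loses.

**Slot routine.** At all times, the $g$ active jobs with the highest keys *hold* one slot each. If fewer than $g$ jobs are active, all of them do. The other active jobs *wait*.

**Exit routine.** An active job $j$ *wins* at the first time $t$ such that, for some $b\in[a_j,z_j]$ with $t\in I_j(b)$, it has held a slot for $\tau_j$ time units during $[b,t]$. If it has not won by time $e_j$, it *loses*.

**Entry routine.** At time $t$, after the exits, we consider the jobs $j$ with $t\in[r_j,z_j]$ that have not yet entered, in decreasing order of $\lambda_j(t)$. Job $j$ enters if fewer than $g$ active jobs have a key above $\lambda_j(t)$.

We regard the entry routine as being executed at all times. Since the key of a refused job only decreases, entries occur only at release dates and exit times. Simultaneous exits and entries are treated one after the other.

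> **Algorithm 1: Padded two-threshold auction**
>
> At all times, give the slots to the (at most) $g$ active jobs with the highest keys.
>
> When a job is released, wins or loses at time $t$:
> 1. Remove all jobs that win or lose at $t$.
> 2. For each job $j$ with $r_j\le t\le z_j$ that has not entered, in decreasing order of $\lambda_j(t)$: if fewer than $g$ active jobs have a higher key, activate $j$ and freeze its key.

We record some consequences of the definitions. Part (iv) expresses the two thresholds.

**Observation 6.**

1. *(i) For $b\le z_j$, the window $I_j(b)$ has length at least $(1+\eta)\max\{\tau_j,\sigma_j(b)\}$ and ends no later than $e_j$.*
2. *(ii) For $t\le z_j$, we have $\tau_j<2\sigma_j(t)$ and $K^{\ell_j}\sigma_j(t)\le w_j<K^{\ell_j+1}\tau_j$.*
3. *(iii) If $d_j-r_j\ge sp_j$, then $z_j-r_j\ge\eta\kappa\tau_j$.*
4. *(iv) If $k$ enters after $j$ and has a higher key, then either $\ell_k>\ell_j$, or $\ell_k=\ell_j$ and $\sigma_k\ge2\sigma_j$.*

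*Proof.* For (i), note that $d_j-b\ge\kappa\max\{\tau_j,\sigma_j(b)\}$ and $\theta\kappa=1+\eta$. The right end of $I_j(b)$ is non-decreasing in $b$ and equals $e_j$ for $b=z_j$. For (ii), both terms in the definition of $\sigma_j(t)$ are at least $\tau_j$, and the rest follows from the definitions. For (iii), condition (2) gives $d_j-r_j\ge sL\tau_j\ge(1+\eta)\kappa\tau_j$. For (iv), among jobs with equal class and padded size, the one that entered first has the higher key. ∎

### Roadmap of the analysis

Let $W$ be the total weight of the winners. Section 3 shows that $W$ pays for all jobs that enter, and Section 4 compares $W$ with $\mathrm{OPT}$. Section 5 establishes truthfulness. Section 6 schedules the winners on the real machines and proves Theorems 1 and 3. Section 7 proves Theorem 2.

## 3 Weight of winning jobs vs. weight of entering jobs

We measure the activity of the auction class by class. An active job of class $\ell$ *leads* if it is among the $g$ active class-$\ell$ jobs with the highest keys. Every job leads when it enters, and every job that holds a slot leads. A *term* of a job is a period from a moment when it starts leading until it next stops. Define

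- $V_\ell$ as the total padded size of the class-$\ell$ jobs that enter,
- $T_\ell$ as the total length of their terms, and
- $H_\ell$ as the total time for which jobs of classes above $\ell$ hold slots, summed over all slots.

**Theorem 7.** *We have*
$$\sum_{\ell\in\mathbb Z} K^\ell V_\ell\le4W,\qquad \sum_{\ell\in\mathbb Z} K^\ell T_\ell\le16W,\qquad \sum_{\ell\in\mathbb Z} K^\ell H_\ell\le\eta W.$$

Intuitively, a job loses for one of two reasons. It may be displaced by a job of its own class, which then has at least twice its padded size. Or it may wait for higher classes during an $\Omega(\eta)$-fraction of a trial window. In the second case, the factor $K$ between classes makes up for the short time.

*Proof of Theorem 7.* Fix a class $\ell$, and let $P_\ell$ be the total padded size of its winners. By Observation 6(ii), $\sum_\ell K^\ell P_\ell\le W$.

*Displacements.* A term of $j$ ends either because $j$ exits or because an entering job $k$ of class $\ell$ *displaces* $j$ from the leading jobs. Each entry displaces at most one job, and then $\sigma_j\le\sigma_k/2$ by Observation 6(iv). So the sum of $\sigma_j$ over all displacements in class $\ell$ is at most $V_\ell/2$. Each job exits only once, and hence
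$$
\sum_{\text{terms in class }\ell}\sigma_j\le\tfrac32V_\ell, \tag{3}
$$
where $j$ denotes the job to which the term belongs.

*Waiting.* Suppose that, at some time, exactly $h$ slots are held by classes above $\ell$. Then the $g-h$ highest active jobs of class $\ell$, as far as they exist, hold slots. So at most $h$ leading jobs of class $\ell$ wait. Integrating over time, the total waiting time within the terms of class $\ell$ is at most $H_\ell$.

*Padded sizes.* A losing job $j$ that is never displaced leads throughout $[a_j,e_j)$. It holds a slot for less than $\tau_j$ time units in $I_j(a_j)$. By Observation 6(i), it therefore waits for at least $\eta\sigma_j$ time units within its term. Every entering job wins, is displaced, or is of this kind. Thus $V_\ell\le P_\ell+V_\ell/2+H_\ell/\eta$, that is,
$$
V_\ell\le2P_\ell+\tfrac2\eta H_\ell. \tag{4}
$$

*Lengths of terms.* Cut a term of $j$, from the left, into blocks of length $(1+\eta)\tau_j$, where the last block may be shorter. Consider a block other than the last, and let $b$ be its start. It ends before $j$ exits, hence before $e_j$. So $b\in[a_j,z_j]$, and the block lies in $I_j(b)$. Since $j$ has not won by the end of the block, it waits for more than $\eta\tau_j$ time units in it.

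A term with waiting time $u$ thus has length at most
$$(1+\eta)\tau_j+\tfrac{1+\eta}\eta u\le\tfrac83\sigma_j+\tfrac4{3\eta}u.$$
Summing over all terms and using (3) and (4) gives
$$
T_\ell\le4V_\ell+\tfrac4{3\eta}H_\ell\le8P_\ell+\tfrac{10}\eta H_\ell. \tag{5}
$$

*Summing over classes.* A job that holds a slot leads, so $H_\ell\le\sum_{\ell'>\ell}T_{\ell'}$. Therefore
$$
\sum_\ell K^\ell H_\ell\le\frac1{K-1}\sum_\ell K^\ell T_\ell=\frac\eta{20}\sum_\ell K^\ell T_\ell .
$$
The last sum is finite because there are finitely many jobs. Now (5) yields $\sum_\ell K^\ell T_\ell\le8W+\frac12\sum_\ell K^\ell T_\ell$, which is the second claim. The third claim follows from the last display, and the first then follows from (4). ∎

## 4 Weight of winning jobs vs. weight of OPT

We now compare the auction with an optimal migratory schedule on $m$ machines.

**Theorem 8.** *On instances with slackness $s$,*
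$$
\mathrm{OPT}\le O\Big(\frac1\eta+\frac{m}{\eta\,gL}\cdot\min\Big\{\frac1\theta,\frac1\eta\Big\}\Big)\cdot W .
$$

Let $X_\ell$ be the set of class-$\ell$ jobs that the optimum completes and that never enter. Let $U_\ell=\bigcup_{x\in X_\ell}[r_x,d_x)$. As in [6], we bound the time $|U_\ell|$ that is available to the optimum by stretching the intervals in which the algorithm is busy.

**Proof idea.** If a job $x\in X_\ell$ is kept out by higher classes, we lose a factor $1/\eta$ in time but nothing in density. If it is kept out by its own class, we lose a factor $K$ in density. In that case, however, the blocking jobs have padded size at least comparable to $\tau_x$, so we lose only a factor $O(\kappa)$ in time. The two factors of order $1/\eta$ are therefore not multiplied. This is what the second bound of the following lemma captures.

**Lemma 9.** *For each class $\ell$,*
$$
g|U_\ell|\le\big(1+\tfrac1\eta\big)(T_\ell+H_\ell)\qquad\text{and}\qquad g|U_\ell|\le2\big(1+\tfrac1\eta\big)H_\ell+2T_\ell+9\kappa V_\ell .
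$$

*Proof.* Let $x\in X_\ell$. At each time $t\in[r_x,z_x]$, at least $g$ active jobs have a key above $\lambda_x(t)$. This gives the following property.

> $(\ast)$ At each time in $[r_x,z_x]$, all $g$ slots are held, each by a job of class above $\ell$ or by a class-$\ell$ job $j$ with $\sigma_j>\tau_x/2$.

Let $J_x=[z_x-\eta\kappa\tau_x,\,z_x]$. By Observation 6(iii), $J_x\subseteq[r_x,z_x]$.

For a finite union $B$ of intervals, obtain $B^+$ by prolonging each maximal interval of $B$ to the right by $1/\eta$ times its length. Then $|B^+|\le(1+\frac1\eta)|B|$. Moreover, $J_x\subseteq B$ implies $[z_x,d_x)\subseteq B^+$, because $d_x-z_x=\kappa\tau_x$.

For the first bound, let $B$ be the set of times at which all slots are held by classes at least $\ell$. Then $g|B|\le T_\ell+H_\ell$. By $(\ast)$ we have $[r_x,z_x]\subseteq B$ for all $x\in X_\ell$, so $U_\ell\subseteq B^+$.

For the second bound, let $B$ instead be the set of times at which at least $g/2$ slots are held by classes above $\ell$. Then $g|B|\le2H_\ell$. Prolong each term of each class-$\ell$ job $j$ to the right by $3\kappa\sigma_j$. Let $C$ be the set of times covered by at least $g/2$ prolonged terms. By (3), $g|C|\le2T_\ell+9\kappa V_\ell$. It suffices to show that $[r_x,d_x)\subseteq B^+\cup C$ for all $x\in X_\ell$.

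By $(\ast)$, each time $t\in[r_x,z_x]\setminus B$ lies in more than $g/2$ terms of class-$\ell$ jobs $j$ with $\sigma_j>\tau_x/2$. In particular, $[r_x,z_x]\subseteq B\cup C$. If $J_x\subseteq B$, then $[z_x,d_x)\subseteq B^+$ and we are done. Otherwise, choose $t\in J_x\setminus B$. Each of the jobs $j$ just described satisfies
$$d_x-t\le(1+\eta)\kappa\tau_x<3\kappa\sigma_j.$$
So their prolonged terms contain $[t,d_x)$, and $[z_x,d_x)\subseteq C$. ∎

*Proof of Theorem 8.* By Observation 6(ii) and Theorem 7, the jobs that enter have total weight at most $2K\sum_\ell K^\ell V_\ell\le8KW$.

The optimum processes $X_\ell$ on $m$ machines within $U_\ell$, so $\sum_{x\in X_\ell}p_x\le m|U_\ell|$. Each $x\in X_\ell$ satisfies $w_x<K^{\ell+1}p_x/L$. Lemma 9 and Theorem 7 now give
$$
\sum_\ell\sum_{x\in X_\ell}w_x\le\frac{mK}{gL}\sum_\ell K^\ell g|U_\ell|\le\frac{mK}{gL}\cdot\min\Big\{17\big(1+\tfrac1\eta\big),\ 35+36\kappa\Big\}\cdot W .
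$$
The theorem follows since $K=O(1/\eta)$ and $1\le\kappa\le2/\theta$. ∎

## 5 Truthful reports vs. misreports

Fix a job $j$ and the reports of all other jobs. The *critical weight* $\pi(r,p,d)$ is the infimum of the weights with which $j$ wins when it reports release date $r$, size $p$ and deadline $d$. It is $\infty$ if there is no such weight. Winners pay their critical weight, and all other jobs pay nothing.

**Theorem 10.** *A mechanism that completes exactly the winners of the auction and charges these prices is truthful. The price of job $j$ is determined by time $e_j$.*

The main step is monotonicity, which holds for arbitrary reports regardless of their slackness.

**Lemma 11.** *If $j$ wins with the report $(r',p',w',d')$, then it wins with every report $(r,p,w,d)$ such that $r\le r'$, $p\le p'$, $w\ge w'$ and $d\ge d'$.*

*Proof.* Consider the run of the auction without $j$. For a key value $\lambda$, let $F(\lambda)$ be the set of times at which, after the entry routine, fewer than $g$ jobs with key above $\lambda$ are active in this run. The set $F(\lambda)$ grows with $\lambda$. We first describe the fate of $j$, under any report, in terms of these sets.

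Job $j$ has no influence before it enters. When the entry routine considers $j$, it has already considered all jobs with higher keys. So $j$ enters at the first time $a\in[r_j,z_j]$ with $a\in F(\lambda_j(a))$, if there is one.

Let $\lambda=\lambda_j(a)$. We claim that the jobs entering with a key above $\lambda$ behave exactly as in the run without $j$. Whether a job enters at time $t$ with such a key depends only on three things: its report, the active jobs with higher keys, and whether it has entered before. An earlier entry would have had a still higher key. Whether the job holds a slot depends only on the active jobs with higher keys. Its exit depends only on its report, its entry time and the times at which it held a slot. The claim follows by induction over the events, since $j$ is not one of these jobs.

Hence, while $j$ is active, it holds a slot exactly at the times in $F(\lambda)$. It wins if and only if
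$$
|F(\lambda)\cap I_j(b)|\ge\tau_j\quad\text{for some }b\in[a,z_j]. \tag{6}
$$

We now compare the two reports, dropping the index $j$ and using primes for the first report. We have $\tau\le\tau'$ and $z\ge z'$, and $I(b)\supseteq I'(b)$ for $b\le z'$.

We also have $\lambda(t)\ge\lambda'(t)$ for all $t\le z'$. Indeed, $\ell\ge\ell'$. If $\ell=\ell'$, then $\sigma(t)\ge\sigma'(t)$, because within a class the padded size is non-decreasing in the weight and the deadline and does not depend on the size.

It follows that $a'\in[r,z]$ and $a'\in F(\lambda'(a'))\subseteq F(\lambda(a'))$. So with the second report, $j$ enters at some time $a\le a'$, with key $\lambda(a)\ge\lambda(a')\ge\lambda'(a')$. Any $b$ that satisfies (6) for the first report then satisfies it for the second. ∎

*Proof of Theorem 10.* The argument is the standard one from [8]. Let $\pi=\pi(r_j,p_j,d_j)$. By Lemma 11, a truthful job wins if $w_j>\pi$, and it does not win if $w_j<\pi$. So its utility is $\max\{0,w_j-\pi\}$. Again by Lemma 11, every permitted misreport has a critical weight $\pi'\ge\pi$. Its utility is thus at most $\max\{0,w_j-\pi'\}\le\max\{0,w_j-\pi\}$.

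The time $e_j$ does not depend on the weight of $j$. For each weight, whether $j$ wins depends only on the reports received by $e_j$. So the price is determined by then. ∎

## 6 Slot time vs. machine time

In this section, the auction has one slot and is only simulated. We commit to a job at the moment it wins. The next theorem shows that all these commitments can be kept.

**Theorem 12.** *Let $0<q<1$, $g=1$, $L=q+q^2+\dots+q^m$ and $\theta\le1-q$. There is an online schedule on $m$ machines that starts no job before it wins and completes every winner by its deadline.*

Suppose that $j$ wins at time $t_j$. Fix $b_j$ such that $t_j\in I_j(b_j)$ and $j$ has held the slot for $\tau_j$ time units during $[b_j,t_j]$. Cut $j$ into $m$ *pieces*, where piece $k$ has length $q^k\tau_j$ and is reserved for machine $k$. These lengths sum to $L\tau_j=p_j$. The pieces may be processed in any order and may be interleaved.

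**Machine routine.** At all times, go through the unfinished winners in decreasing order of $b_j$, breaking ties by index. Each job takes the machine of smallest index that is not yet taken and on which it has an unfinished piece, if there is one.

The analysis refines the classical argument for greedy open-shop schedules [2]: while a piece is unfinished, its machine or its job is busy. The preference for small indices lets us count only the first $k$ pieces of the job.

*Proof of Theorem 12.* Suppose that piece $k$ of winner $j$ is unfinished at time $d_j$, and let $\Delta=d_j-b_j$. Since $t_j\in I_j(b_j)$, we have $\tau_j\le t_j-b_j\le(1-q)\Delta$. In particular, $d_j-t_j\ge q\Delta$.

At each time in $[t_j,d_j)$, either $j$ is processed on one of the machines $1,\dots,k$, or machine $k$ is taken by a job that precedes $j$ in the order. The first case lasts for less than $(q+\dots+q^k)\tau_j$ time units.

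A job $i$ that occurs in the second case satisfies $b_j\le b_i\le t_i<d_j$. So it has held the slot for $\tau_i$ time units within $[b_j,d_j]$. There is only one slot, and $j$ has held it for $\tau_j$ time units in this interval. The demands of all these jobs $i$ therefore sum to at most $\Delta-\tau_j$, and the second case lasts for at most $q^k(\Delta-\tau_j)$ time units. Altogether,
$$
q\Delta<q^k(\Delta-\tau_j)+(q+\dots+q^k)\tau_j=q^k\Delta+\frac{q-q^k}{1-q}\,\tau_j\le q^k\Delta+(q-q^k)\Delta=q\Delta,
$$
which is a contradiction. ∎

### Proofs of the upper bounds

*Proof of Theorem 1.* Define $q$ by $q^m=\max\{\frac1{m+1},\frac\delta4\}$. We use the parameters
$$
g=1,\qquad L=q+\dots+q^m,\qquad \eta=\frac\delta5,\qquad \theta=\frac{(1+\eta)^2}{sL}.
$$
Then (2) holds with equality.

We check that $\theta\le1-q$. Since $(1-q)L=q(1-q^m)$, this is equivalent to $sq(1-q^m)\ge(1+\eta)^2$. If $q^m=\frac1{m+1}$, the left side is at least $1+\delta$ by (1). Otherwise, $q>(m+1)^{-1/m}>1/s_m$, and the left side is at least $(1+\delta)(1-\frac\delta4)\ge1+\frac\delta2$. Both bounds are at least $(1+\frac\delta5)^2$.

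By Theorems 10 and 12, the mechanism is truthful, commits upon admission and completes weight $W$.

The outcome and the price of job $j$ are known by time $e_j$, and
$$
d_j-e_j=(1-\theta)\kappa\tau_j=(1-\theta)\frac{s\,p_j}{1+\eta}\ge\frac{qs}{1+\eta}\,p_j .
$$
We have $qs\ge(1+\eta)^2$ and $q\ge(m+1)^{-1/m}\ge\frac12$. So the last expression is at least $\max\{1,s/3\}\,p_j$, which proves responsiveness.

It remains to evaluate Theorem 8. First, $\frac m{L\theta}\le ms$. Second, $q\ge\frac12$ and $q^m\le\frac12$ give
$$
\frac mL=\frac{m(1-q)}{q(1-q^m)}\le4\ln\frac1{q^m}\le4\ln\frac4\delta .
$$
The competitive ratio is therefore $O\big(\frac1\delta\min\{ms,\frac1\delta\log\frac2\delta\}\big)$. If $\delta<1$, then $s\le2s_m\le8$. If $\delta=1$, the second term of the minimum is a constant. In both cases we obtain the stated bound. ∎

*Proof of Theorem 3.* Take $g=m$, $L=\theta=1$ and $\eta=\varepsilon/3$, which satisfy (2). Use the machines as the slots. Then $\tau_j=p_j$, $e_j=d_j$ and $I_j(a_j)=[a_j,d_j]$, so a job wins exactly when it completes. Theorem 10 gives truthfulness, and Theorem 8 gives the ratio $O(1/\varepsilon)$. ∎

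## 7 Slackness $s_m$ is not enough

In this section we prove Theorem 2. We fix $m$, and hidden constants may depend on $m$.

**Proof idea.** We extend Example 4 to arbitrary commitment times. While the algorithm postpones its commitment to a heavy job, we also offer it a stream of short jobs. An $R$-competitive algorithm has to accept one of the first $O(R\log R)$ of them. Close to $s_m$, it can afford this extra load only if $R$ is large.

Let $\delta>0$ be sufficiently small, and let $s=(1+\delta)s_m$ and $s'=(1+\delta)s\le8$. Consider an $R$-competitive algorithm with commitment upon admission for slackness $s$. Set $N=\lceil4R\ln(2R)\rceil$ and $\zeta=\frac1{16m}$. Note that $(1+\frac1{2R})^N\ge2R$.

The adversary plays in rounds, starting with $y_0=1$. Round $i\ge1$ begins at time $1-y_{i-1}/(1+\delta)$ and consists of the following jobs.

- A *main job* is released at the beginning of the round. It has deadline $1$ and size $y_{i-1}/s'$. Its weight $W_i$ is larger than $4R$ times the total weight released in earlier rounds.
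- The first $\zeta y_{i-1}$ time units after the round begins are divided into $N$ equal windows. If the algorithm has not committed to any job of this round before the $n$th window starts, a *probe* with this window is released. It has size $\frac{\zeta y_{i-1}}{Ns}$ and weight $\frac{W_i}{2R}(1+\frac1{2R})^{n-1}$.

The round ends when the algorithm commits to the main job. We denote this time by $1-y_i$, so that $0<y_i\le y_{i-1}/(1+\delta)$. All jobs have slackness exactly $s$, and every finite prefix of the rounds is a valid instance.

**Lemma 13.** *Every round ends. In round $i$, the algorithm commits to a probe or $y_i\ge(1-\delta-\zeta)y_{i-1}$.*

*Proof.* Consider the instance formed by the first $i$ rounds. The main job of round $i$ and the first $n$ probes of this round have total weight $W_i(1+\frac1{2R})^n$. One machine can complete all of them by processing the main job after the probes. This is because $1-\frac1s\ge\frac1{m+1}$ implies $\frac1{1+\delta}-\zeta\ge\frac1{s'}$.

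The algorithm commits to at most one probe of round $i$, and the weight of this probe is less than $\mathrm{OPT}/(2R)$. Earlier rounds contribute less than $\mathrm{OPT}/(4R)$. To be $R$-competitive, the algorithm must therefore commit to the main job.

Suppose that it does so after the last window has ended and without having committed to a probe. Then all $N$ probes were released, so $\mathrm{OPT}\ge2RW_i$. But the algorithm gains less than $2W_i$, a contradiction. So it commits to a probe, or $y_i\ge(\frac1{1+\delta}-\zeta)y_{i-1}\ge(1-\delta-\zeta)y_{i-1}$. ∎

Let $u_i$ be the size of the probe to which the algorithm commits in round $i$, or $0$ if there is none. Let $S_k=\sum_{i\ge k}y_i$, which is finite.

**Lemma 14.** *For every $k\ge1$, we have $S_{k-1}/s'+u_{k+m}\le S_k-S_{k+m}$.*

*Proof.* Let $n\ge k+m$ and stop after round $n$. The algorithm must complete, by time $1$, the main jobs of rounds $k,\dots,n$ and the probe it accepted in round $k+m$, if any. For $0\le h<m$, it has committed to at most $h$ of these jobs before time $1-y_{k+h}$. Until then, at most $h$ machines can work on them simultaneously. Their total size is therefore at most $y_k+\dots+y_{k+m-1}=S_k-S_{k+m}$. Now let $n\to\infty$. ∎

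*Proof of Theorem 2.* Let $c_k=S_k/S_{k-1}\in(0,1)$ and $c=\inf_{k\ge1}c_k$. Let $\Pi_k=c_{k+1}\cdots c_{k+m}$, so that $\Pi_k\ge c^m$. Dividing the inequality of Lemma 14 by $S_{k-1}$ gives
$$
\frac1{s'}+\frac{u_{k+m}}{S_{k-1}}\le c_k(1-\Pi_k). \tag{7}
$$
Since $s'\le8$, it follows that $c\ge\frac18$ and $c^m\le\frac78$. The latter implies $c\le1-\frac1{8m}$.

Fix $k$ with $c_k\le c+\delta$, and let $i=k+m$. By (1),
$$\frac1{s'}\ge\frac{1-2\delta}{s_m}\ge c(1-c^m)-2\delta.$$
The right side of (7) is at most $c(1-\Pi_k)+\delta$. Hence
$$
\frac{u_i}{S_{k-1}}+c\,(\Pi_k-c^m)\le3\delta, \tag{8}
$$
and both summands are non-negative. Since $c(\Pi_k-c^m)\ge c^m(c_i-c)$, we obtain $c_i=c+O(\delta)$. Consequently,
$$
\frac{y_i}{y_{i-1}}=c_i\,\frac{1-c_{i+1}}{1-c_i}\le c_i\,\frac{1-c}{1-c_i}=c+O(\delta)\le1-\frac1{8m}+O(\delta).
$$
For small $\delta$, this is less than $1-\delta-\zeta$. By Lemma 13, the algorithm commits to a probe in round $i$, so $u_i=\frac{\zeta y_{i-1}}{Ns}$. Moreover,
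$$y_{i-1}=(1-c_i)S_{i-1}\ge(1-c_i)c^mS_{k-1}=\Omega(S_{k-1}).$$
Now (8) yields $N=\Omega(1/\delta)$. Thus $R\ln(2R)=\Omega(1/\delta)$, and $R=\Omega\big(\frac1{\delta\log(1/\delta)}\big)$.

Finally, an algorithm that is $R$-competitive for some slackness $s\le s_m$ is also $R$-competitive for slackness $(1+\delta)s_m$, for every $\delta>0$. Letting $\delta\to0$ shows that no finite $R$ is possible. ∎

## 8 Conclusion

For deterministic algorithms on $m$ identical machines, weighted throughput with commitment upon admission has a bounded competitive ratio exactly when the slackness exceeds $(m+1)^{1+1/m}/m$. Truthfulness does not raise this threshold. Without commitment, truthfulness costs only a constant factor on a single machine.

For fixed $m$, a factor of order $\log\frac1\delta$ remains between Theorems 1 and 2. Our schedules use migration, and we do not know whether non-migratory algorithms reach the same threshold for $m\ge2$. Truthful mechanisms for unrelated machines are another natural next step.
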